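\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Packing colorings of the square grid, by hand]{The Packing Chromatic Number of the
Infinite Square Grid is Between 12 and 15, by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a packing coloring, two vertices of color $c$ must be more than $c$ steps apart.
Subercaseaux and Heule proved that the infinite square grid needs exactly $15$ colors. Both
halves of that theorem come from SAT solvers: the upper bound is a $72\times72$ table due to
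Martin et al., and the lower bound is a $34$-terabyte refutation. We replace the table with a
rule that can be verified in half a page. We also prove, from three local inequalities and
without a computer, that $11$ colors do not suffice. This is only a partial simplification of
the theorem. We do not obtain a simpler proof that $12$, $13$ or $14$ colors are insufficient.
\end{abstract}

\maketitle

\section{Introduction}

When a computer settles a coloring problem, it is natural to ask how much of the answer can be
explained without one. This article studies that question for packing colorings, which were
introduced by Goddard et al.~\cite{Goddard} under the name of broadcast colorings.

\begin{definition}
A set of vertices of a graph $G$ is an \emph{$i$-packing} if any two of its members are at
distance more than $i$. A \emph{packing $k$-coloring} of $G$ is a partition of its vertices into
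possibly empty classes $X_1,\dots,X_k$, where $X_i$ is an $i$-packing. The \emph{packing
chromatic number} $\chi_\rho(G)$ is the least $k$ for which such a partition exists.
\end{definition}

We write $\Z^2$ for the infinite square grid, whose graph distance is the $\ell_1$ distance.

\begin{example}\label{ex:chess}
Give color $1$ to every vertex of $\Z^2$ with odd coordinate sum; this is the \emph{chessboard
pattern}. The remaining vertices are at even distances from each other. Among them, a
$2k$-packing is therefore automatically a $(2k+1)$-packing, so color $2k$ is no more useful
than color $2k+1$.
\end{example}

Subercaseaux and Heule~\cite{SH23} proved that $\chi_\rho(\Z^2)=15$, completing the line of work
summarized in Table~\ref{tab:history}. We prove the following two statements by hand.

\begin{theorem}\label{thm:upper}
$\chi_\rho(\Z^2)\le 15$.
\end{theorem}

\begin{theorem}\label{thm:lower}
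$\chi_\rho(\Z^2)\ge 12$.
\end{theorem}

Theorem~\ref{thm:upper} is the upper half of the equality at full strength.
\textbf{Theorem~\ref{thm:lower} falls three short of the lower half, so this article does not
give a complete simpler proof that $\chi_\rho(\Z^2)=15$.} Section~\ref{sec:gap} states what is
still owed to the computation of~\cite{SH23}, and shows why our method stops at $12$.

\begin{table}[ht]
\centering
\caption{Selected bounds on $\chi_\rho(\Z^2)$ and how they were obtained.}
\label{tab:history}
\begin{tabular}{llcc}
\toprule
Source & Method & Lower & Upper\\
\midrule
Goddard et al.~\cite{Goddard} & By hand & 9 & 23\\
Fiala et al.~\cite{FKL} & Densities & 10 & \\
Soukal and Holub~\cite{SoukalHolub} & Simulated annealing & & 17\\
Ekstein et al.~\cite{EFHL} & Exhaustive search & 12 & \\
Martin et al.~\cite{Martin} & SAT solving & 13 & 15\\
Subercaseaux and Heule~\cite{SH22} & SAT solving & 14 & \\
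Subercaseaux and Heule~\cite{SH23} & SAT solving & 15 & \\
\midrule
This article & By hand & 12 & 15\\
\bottomrule
\end{tabular}
\end{table}

Neither bound is new, but we know of no earlier computer-free proof of either. The upper bound
is due to Martin et al.~\cite{Martin}, who fixed colors $1$ to $5$ as in the coloring of Soukal
and Holub~\cite{SoukalHolub} and let a solver complete a $72\times72$ torus. Our coloring was
obtained by reading their table along its diagonals and removing the irregularities, and it has
the same color frequencies as theirs. Splitting lattices into sparser cosets, as we do, is a
standard device; see Gastineau et al.~\cite{GKT}.

The lower bound of $12$ is due to Ekstein et al.~\cite{EFHL}, whose search ran for about $120$
days. With the encodings of~\cite{SH23}, a solver now needs about a minute. The closest
predecessor of our proof is the density argument of Fiala et al.~\cite{FKL}, which gives $10$.
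The plan of bounding the small colors jointly and the large colors one at a time has also been
used for distance graphs, with computer assistance~\cite{EHL,Zhang}. The assumption that color
$1$ is maximal corresponds to the \textsc{alod} clauses of~\cite{SH23}. What we add is
Lemma~\ref{lem:local}, which turns this assumption into a joint bound for colors $1$, $2$, $4$
and $6$.

\section{Background}

This section collects the standard facts that we need, with proofs.

\subsection{Disks}
Let $D_r(v)$ be the set of vertices within distance $r$ of $v$, and let $D_r=D_r((0,0))$. We
have $|D_r|=2r^2+2r+1$. If $X$ is a $2k$-packing, then the disks $D_k(v)$ with $v\in X$ are
pairwise disjoint. For a function $g$ on $\Z^2$ and a finite set $F$, we write
$g(F)=\sum_{u\in F}g(u)$.

\subsection{Densities}
Let $Q_n=\{-n,\dots,n\}^2$. The \emph{mean} of a bounded function $g$ is
\[
\langle g\rangle=\lim_{n\to\infty} g(Q_n)/|Q_n|,
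\]
and the \emph{density} $\rho(X)$ of a set $X$ is the mean of its indicator function. We will
only consider linear combinations of finitely many functions. We may therefore let $n$ run
along one subsequence on which all of these limits exist.

\begin{lemma}\label{lem:average}
Let $F\subseteq\Z^2$ be finite, and suppose that the translates $v+F$ with $v\in X$ are pairwise
disjoint. If $g$ is bounded and nonnegative, and $g(v+F)\ge m$ for every $v\in X$, then
$m\,\rho(X)\le\langle g\rangle$.
\end{lemma}

\begin{proof}
Choose $r$ with $F\subseteq Q_r$. Then $m\,|X\cap Q_n|\le g(Q_{n+r})=g(Q_n)+O(n)$. Divide by
$|Q_n|$ and take the limit.
\end{proof}

\begin{lemma}[see \cite{FKL,GKT}]\label{lem:single}
A $2k$-packing has density at most $1/(2k^2+2k+1)$. A $(2k+1)$-packing has density at most
$1/(2(k+1)^2)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:average} with $g=1$. In the first case take $F=D_k$. In the second take
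$F=D_k\cup D_k((1,0))$. This set has $|D_k|+2k+1=2(k+1)^2$ vertices and diameter $2k+1$, so its
translates by the members of a $(2k+1)$-packing are disjoint.
\end{proof}

\subsection{Diagonal Coordinates}
The map $\varphi(x,y)=(x+y,\,x-y)$ is a bijection from $\Z\times\Z$ onto the vertices with even
coordinate sum. Call a subset of $\Z\times\Z$ \emph{$s$-separated} if any two of its points
differ by at least $s$ in some coordinate. Since $|x+y|+|x-y|=2\max(|x|,|y|)$, the image under
$\varphi$ of an $s$-separated set is a $(2s-1)$-packing. That image can receive any color up to
$2s-1$.

\section{A Structured 15-Coloring}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Place color $1$ in the chessboard pattern, and describe the other vertices by their diagonal
coordinates $(x,y)$. Divide these points into three sets $A$, $B$ and $C$ as follows.
\[
\begin{array}{l|ccc}
x \bmod 3 & 0 & 1 & 2\\ \hline
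y \text{ even} & B & A & A\\
y\equiv1 \pmod 4 & A & C & B\\
y\equiv3 \pmod 4 & A & B & C
\end{array}
\]

\emph{Colors $2$ and $3$.} The set $A$ contains every second point of each column. Use color $2$
on its points with $x$ even, and color $3$ on those with $x$ odd. Both classes are
$2$-separated.

\emph{Colors $4$, $5$ and $8$ to $11$.} The set $B$ contains every third point of each row. Use
color $4$ on its rows with $y\equiv0\pmod3$, and color $5$ on those with $y\equiv1\pmod3$. Both
classes are $3$-separated. Along the rows of $B$ with $y\equiv2\pmod6$, alternate colors $8$ and
$9$. Along those with $y\equiv5\pmod6$, alternate $10$ and $11$. These four classes are
$6$-separated.

\emph{Colors $6$, $7$ and $12$ to $15$.} We have $C=\{(1,1),(5,3)\}+(3\Z\times4\Z)$. Hence $C$ is
the disjoint union of $C_0$, $C_0+(3,0)$ and $C_0+(6,0)$, where
\[
C_0=\{(1,1),(5,3)\}+(9\Z\times4\Z).
\]
The set $C_0$ is $4$-separated: so is each of its two cosets, and points of different cosets
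have $x$-coordinates differing by $\pm4$ modulo $9$. Use color $6$ on $C_0$ and color $7$ on
$C_0+(3,0)$. Finally, $C_0+(6,0)$ is a union of four cosets of $9\Z\times8\Z$, each of which is
$8$-separated. Give them colors $12$, $13$, $14$ and $15$.

Every vertex now has a color, and each color $c\ge2$ occupies an $s$-separated set with
$c\le 2s-1$.
\end{proof}

Figure~\ref{fig:coloring} shows part of this coloring.

\begin{figure}[ht]
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{r|*{18}{c}}
y=7&2&5&15&3&5&6&2&5&7&3&5&15&2&5&6&3&5&7\\
6&4&3&2&4&2&3&4&3&2&4&2&3&4&3&2&4&2&3\\
5&2&6&10&3&7&11&2&14&10&3&6&11&2&7&10&3&14&11\\
4&5&3&2&5&2&3&5&3&2&5&2&3&5&3&2&5&2&3\\
3&2&4&13&3&4&6&2&4&7&3&4&13&2&4&6&3&4&7\\
2&8&3&2&9&2&3&8&3&2&9&2&3&8&3&2&9&2&3\\
1&2&6&5&3&7&5&2&12&5&3&6&5&2&7&5&3&12&5\\
0&4&3&2&4&2&3&4&3&2&4&2&3&4&3&2&4&2&3
\end{array}
\]
\caption{The coloring in diagonal coordinates for $0\le x\le17$ and $0\le y\le7$, with color $1$
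omitted. It has periods $(18,0)$ and $(0,24)$.}
\label{fig:coloring}
\end{figure}

\section{Charging the Defects of the Chessboard}

If color $1$ followed the chessboard pattern, Example~\ref{ex:chess} and Lemma~\ref{lem:single}
would bound the densities of colors $2$, $4$ and $6$ by $1/8$, $1/18$ and $1/32$. That would be
enough to rule out $11$ colors. However, it is not known how to assume this pattern directly,
and on finite disks the assumption can fail~\cite{SH23}. We show instead that leaving the
pattern costs color $1$ at least as much as colors $2$, $4$ and $6$ gain together. There are
three steps.

\begin{enumerate}
\item We enlarge color $1$ to a maximal independent set, and measure its defects by the edges
that it misses.
\item We prove one inequality for each of the disks of radius $1$, $2$ and $3$.
\item We average these inequalities over the vertices of colors $2$, $4$ and $6$.
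\end{enumerate}

\subsection{Bare Edges}
Let $I$ be a maximal independent set of $\Z^2$, so that every vertex outside $I$ has a neighbor
in $I$. Call an edge \emph{bare} if neither of its ends is in $I$. Let $a$ be the indicator
function of $I$, let $b(u)$ be the number of bare edges at $u$, and put
$\beta=\langle b\rangle\ge0$.

Each vertex of $I$ has four neighbors outside $I$, and each vertex $u\notin I$ has $4-b(u)$
neighbors in $I$. Counting the edges that leave $I$ from both sides, with an error of $O(n)$ at
the boundary of $Q_n$, gives $4\rho(I)=4(1-\rho(I))-\beta$. Thus
\begin{equation}\label{eq:one}
\rho(I)=\frac12-\frac\beta8 .
\end{equation}

\subsection{Three Local Inequalities}
All three inequalities below are equalities for the chessboard pattern.

\begin{lemma}\label{lem:local}
For every vertex $v\notin I$,
\begin{align}
a(D_1(v))+\tfrac38\,b(D_1(v))&\ge4,\label{eq:r1}\\
|D_2(v)|-a(D_2(v))+\tfrac15\,b(D_2(v))&\ge9,\label{eq:r2}\\
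a(D_3(v))+\tfrac12\,b(D_3(v))&\ge16.\label{eq:r3}
\end{align}
\end{lemma}

\begin{proof}
We may take $v=(0,0)$. Let $t=b(v)$ be the number of neighbors of $v$ outside $I$. Maximality
gives $t\le3$.

\emph{Radii $1$ and $2$.} If $t=0$, then $I\cap D_2$ consists exactly of the four neighbors of
$v$. As $|D_2|=13$, both \eqref{eq:r1} and \eqref{eq:r2} hold.

Suppose that $1\le t\le3$, and list the neighbors of $v$ in cyclic order. At least two
consecutive pairs consist of a vertex $p\in I$ and a vertex $q\notin I$. For such a pair, the
diagonal vertex $p+q$ is adjacent to $p$, so it is not in $I$. The edge from $q$ to $p+q$ is
therefore bare. Different pairs give different diagonal vertices. Besides the $t$ bare edges at
$v$, we have thus found two bare edges with one end in $D_1$ and both ends in $D_2$. Hence
\[
b(D_1)\ge2t+2\qquad\text{and}\qquad b(D_2)\ge2t+4 .
\]
Since $a(D_1)=4-t$, the left side of \eqref{eq:r1} is at least $4+(3-t)/4\ge4$.

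A vertex at distance $2$ from $v$ can be in $I$ only if all its neighbors in $D_1$ are outside
$I$. This allows at most $t$ of the four vertices on the axes. It allows at most $t-1$ of the
four diagonal vertices, because $t$ vertices of a $4$-cycle contain at most $t-1$ consecutive
pairs when $1\le t\le 3$. Therefore
\[
a(D_2)\le(4-t)+t+(t-1)=t+3,
\]
and the left side of \eqref{eq:r2} is at least $9+3(3-t)/5\ge9$.

\emph{Radius $3$.} For $u\in D_3$, let $w(u)$ be one less than the number of neighbors of $u$ in
$D_3$; see Figure~\ref{fig:weights}. The disk $D_3$ spans $36$ edges. Let $e$ be the number of
these that are bare. Each of the others has exactly one end in $I$, so
$36-e=w(I\cap D_3)+a(D_3)$. Since $b(D_3)\ge2e$, we obtain
\[
a(D_3)+\tfrac12\,b(D_3)\ \ge\ a(D_3)+e\ =\ 36-w(I\cap D_3).
\]
It remains to prove that $w(I\cap D_3)\le20$.

\begin{figure}[ht]
\[
\begin{array}{ccccccc}
 & & &0& & & \\
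 & &1&\boxed{3}&1& & \\
 &1&\boxed{3}&3&\boxed{3}&1& \\
0&\boxed{3}&3&3&3&\boxed{3}&0\\
 &1&3&\underline{3}&3&1& \\
 & &1&3&1& & \\
 & & &0& & &
\end{array}
\]
\caption{The weights $w$ on $D_3$. If the underlined vertex is in $I$, then only the five boxed
vertices can be in $I$ at even distance from the center.}
\label{fig:weights}
\end{figure}

Let $J$ be the set of vertices at distance $1$ or $3$ from $v$, so that $w(J)=20$. Some neighbor
of $v$ is in $I$, and after a rotation we may assume that it is $(0,-1)$. Then $I$ contains at
most five vertices of $D_3\setminus J$, namely those boxed in Figure~\ref{fig:weights}. Each of
them has weight $3$, and we charge this weight to its neighbors in $J$ as follows, reading the
signs consistently in each line.
\[
\begin{array}{c|l}
\text{vertex}&\text{charges}\\ \hline
(\pm2,0)&1\text{ to each of }(\pm1,0),\ (\pm2,1),\ (\pm2,-1)\\
(\pm1,1)&2\text{ to }(\pm1,0)\text{ and }1\text{ to }(0,1)\\
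(0,2)&1\text{ to each of }(0,1),\ (1,2),\ (-1,2)
\end{array}
\]
The vertices $(1,0)$, $(-1,0)$ and $(0,1)$ are charged $3$ each, and six vertices of weight $1$
are charged $1$ each. So no vertex is charged more than its weight. A vertex of $I$ charges only
its neighbors, which are outside $I$. It follows that
$w((I\cap D_3)\setminus J)\le w(J\setminus I)$, and hence $w(I\cap D_3)\le w(J)=20$.
\end{proof}

\subsection{Proving the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $X_1,\dots,X_{11}$ is a packing coloring of $\Z^2$. Extend $X_1$ to a maximal
independent set $I$, and give color $1$ to all of $I$. The other classes can only shrink, so we
may assume that $X_1=I$. Write $\rho_i=\rho(X_i)$.

Apply Lemma~\ref{lem:average} three times:
\begin{itemize}
\item to $X_2$, with $F=D_1$ and $g=a+\frac38b$;
\item to $X_4$, with $F=D_2$ and $g=1-a+\frac15b$;
\item to $X_6$, with $F=D_3$ and $g=a+\frac12b$.
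\end{itemize}
Each $g$ is nonnegative, and Lemma~\ref{lem:local} supplies $m=4$, $9$ and $16$ respectively.
Using \eqref{eq:one}, we get
\begin{align*}
\rho_2&\le\tfrac14\bigl(\rho_1+\tfrac38\beta\bigr)=\tfrac18+\tfrac1{16}\beta,\\
\rho_4&\le\tfrac19\bigl(1-\rho_1+\tfrac15\beta\bigr)=\tfrac1{18}+\tfrac{13}{360}\beta,\\
\rho_6&\le\tfrac1{16}\bigl(\rho_1+\tfrac12\beta\bigr)=\tfrac1{32}+\tfrac3{128}\beta.
\end{align*}
The three coefficients of $\beta$ add up to $\frac{703}{5760}$, which is less than
$\frac{720}{5760}=\frac18$. Adding \eqref{eq:one} therefore gives
\[
\rho_1+\rho_2+\rho_4+\rho_6\le\frac12+\frac18+\frac1{18}+\frac1{32}.
\]
By Lemma~\ref{lem:single}, colors $3$, $5$ and $7$ have densities at most $\frac18$, $\frac1{18}$
and $\frac1{32}$. Hence $\rho_1+\dots+\rho_7\le\frac{133}{144}$. The same lemma gives
\[
\rho_8+\rho_9+\rho_{10}+\rho_{11}\le\frac1{41}+\frac1{50}+\frac1{61}+\frac1{72}
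<\frac1{40}+\frac1{50}+\frac1{60}+\frac1{72}=\frac{17}{225}.
\]
The eleven classes partition the grid, so
\[
1=\sum_{i=1}^{11}\rho_i<\frac{133}{144}+\frac{17}{225}=\frac{3597}{3600},
\]
a contradiction.
\end{proof}

\section{The Remaining Gap}\label{sec:gap}

\subsection{What Still Needs a Computer}
The only proof of $\chi_\rho(\Z^2)\ge15$ that we know rests on the following result of
Subercaseaux and Heule~\cite{SH23}: \emph{the disk $D_{15}$ has no packing $14$-coloring in which
the center has color $6$}. Their proof took about $4851$ CPU hours. We have not simplified it,
and Theorems~\ref{thm:upper} and~\ref{thm:lower} do not use it.

The passage from the disk to the grid can be shortened slightly. The argument in~\cite{SH23}
assumes the earlier bound $\chi_\rho(\Z^2)\ge14$, and this assumption is unnecessary. Given a
packing $14$-coloring of $\Z^2$, either some vertex has color $6$, or the color is unused and
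any one vertex can be recolored $6$. The disk of radius $15$ around that vertex contradicts the
quoted result.

\subsection{Why the Method Stops at 12}
Our proof compares each color with color $1$ and with no other color. Such comparisons cannot
exclude $12$ colors. For $i\ge2$ and $s=\lfloor i/2\rfloor+1$, the set $\varphi(s\Z\times s\Z)$
is an $i$-packing of density $1/(2s^2)$ that avoids the chessboard pattern. The resulting
densities for colors $1$ to $12$ satisfy every valid inequality between color $1$ and one other
color, yet their sum is
\[
\frac12+\frac14+\frac19+\frac1{16}+\frac1{25}+\frac1{36}+\frac1{98}>1.001 .
\]
For $14$ colors the corresponding sum exceeds $1.019$.

\section{Concluding Remarks and Future Work}

We have proved $12\le\chi_\rho(\Z^2)\le15$ by arguments that can be checked with pencil and
paper. The upper half of the theorem of Subercaseaux and Heule now has a short proof, while the
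last three steps of the lower half remain computational. To go further with densities, one must
use the fact that the classes of colors $2,3,4,\dots$ are disjoint from one another. A natural
first target is a hand proof that the chessboard pattern cannot be completed with colors $2$ to
$12$, where the surplus in the sum above is less than $0.002$.

\end{document}
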